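# Griffiths heights of pencils of hypersurfaces, by comparison with a pencil of quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mordant has computed the Griffiths heights of the middle-dimensional cohomology of a pencil of projective hypersurfaces with smooth total space and non-degenerate critical points. We give a short proof of his formulas for the upper, lower and stable heights, allowing any number of critical points in a fiber. The contribution of a critical point does not depend on the degree of the hypersurfaces, so it can be read off from one pencil of quadrics. The proof also gives the first Chern class of each Hodge bundle.

## Preface

**0.1** The Griffiths height of a variation of Hodge structures over a curve is a weighted sum of the degrees of its Hodge bundles. It comes from the work of Griffiths [Gr70] and Peters [Pe84], and corresponds over function fields to Kato's height of motives [Ka14]. The main theorem of Mordant's memoir [Mo22], restated below as Theorem 1.1, evaluates it for pencils of hypersurfaces in a projective bundle.

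The proof in [Mo22] starts from Steenbrink's description of the extended Hodge bundles. It then applies the Grothendieck–Riemann–Roch theorem, compares the characteristic classes of ordinary and logarithmic differentials, and follows these classes through a blow-up. The elementary exponents of Eriksson, Freixas and Mourougane [EFM21] are used to pass from the lower height to the other two.

Later work treats other singularities. Mordant [Mo25] computes the stable height for semihomogeneous singularities by the same strategy, with an explicit semistable model in place of the elementary exponents. Park [Pa26, Section 6] treats linear pencils with isolated singularities by means of mixed Hodge modules.

**0.2** We keep the first step of [Mo22], namely Steenbrink's theorem, and replace the rest by four short arguments.

1. The first Chern class of a Hodge bundle is a global term plus a constant multiple of the cycle of critical values. By the Morse lemma, the constant is independent of the pencil and of its degree $d$.
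2. The Euler sequence computes the global term.
3. For $d=2$ the Hodge bundles are known. This determines the constant.
4. Once each lower Hodge bundle is known, Poincaré duality gives the upper and stable ones.

The closed formulas then reduce to the variance of a sum of independent uniform variables. We use no Riemann–Roch theorem, semistable model or elementary exponent, and we compute no characteristic class or cohomology group on the blow-up. The formulas of [Mo22] for pencils of other varieties are not considered here.

**0.3** Several ingredients have precedents. The complex (2.3) belongs to Griffiths' residue calculus [Gr69], and its use together with the Euler sequence is a relative form of the classical computation of the Hodge numbers of hypersurfaces (compare [Hi95, Appendix I]). The count of critical points in 2.1 and the duality between the two Deligne extensions are standard, and both appear in [Mo22]. A locality argument like ours is used in [Mo22, 2.4.2], where it is attributed to the authors of [EFM21], to pass from one critical point to several in the computation of elementary exponents. We apply this principle to the whole local term, and compare different degrees $d$.

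The numbers $s_b$ below form the spectrum of the singularity $z_1^d+\dots+z_N^d$, although we do not use this fact. Sums of the same piecewise linear functions over a spectrum, and their rearrangement into a variance and a Bernoulli sum, occur in the work of Eriksson and Freixas on analytic torsion [EF26].

## Conventions and notation

We work over $\mathbb C$, and $C$ is a connected smooth projective curve with generic point $\eta$. Unless stated otherwise, equalities of divisor classes on $C$ hold in $\mathrm{CH}^1(C)_{\mathbb Q}$. The first Chern class of coherent sheaves on $C$ is additive, and sends a torsion sheaf to its support counted with lengths. Symmetric powers of negative order are zero.

For $u\in\mathbb R$, we write $\{u\}$ for its fractional part and set
$$\varphi(u):=\min(1,\max(0,u)),\qquad\text{so that}\qquad \varphi(u)+\varphi(1-u)=1.$$

## 1. Introduction

### 1.1. Deligne extensions and Griffiths heights

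Let $\Delta\subset C$ be finite. Let $\mathbb V$ be the variation of Hodge structures on the cohomology, in some degree, of a smooth projective family over $C-\Delta$. Its local monodromy is quasi-unipotent.

The flat bundle $\mathcal V$ underlying $\mathbb V$ has a unique logarithmic extension $\overline{\mathcal V}_-$ to $C$ whose residues have eigenvalues in $[0,1)$, and a unique one $\overline{\mathcal V}_+$ with eigenvalues in $(-1,0]$ [De70, II.5.4]. These are the *lower* and *upper* extensions. The Hodge filtration $\mathcal F^\bullet$ extends to a filtration of each by subbundles [Sc73]. We put
$$\mathcal E^p_\pm:=\operatorname{gr}^p_{\mathcal F}\overline{\mathcal V}_\pm,\qquad \operatorname{ht}_{GK,\pm}(\mathbb V):=\sum_p p\deg\mathcal E^p_\pm .$$

Let $\sigma:C'\to C$ be a finite covering by a connected smooth curve such that $\sigma^*\mathbb V$ has unipotent local monodromy. The two extensions of $\sigma^*\mathcal V$ are then a single bundle $\overline{\mathcal V}'$, with graded pieces $\mathcal E'^p$. The *stable* height is
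$$\operatorname{ht}_{GK,stab}(\mathbb V):=\frac1{\deg\sigma}\sum_p p\deg\mathcal E'^p .$$

### 1.2. Pencils of hypersurfaces in a projective bundle

Let $N,d\ge1$. Let $E$ be a vector bundle of rank $N+1$ on $C$, and let
$$\pi:\mathbb P:=\operatorname{Proj}S^\bullet E^\vee\longrightarrow C$$
be its projective bundle. Throughout, $H\subset\mathbb P$ is a hypersurface of relative degree $d$ satisfying:

**(H)** *$H$ is smooth over $\mathbb C$, and $f:=\pi_{|H}$ is flat with a finite set $\Sigma$ of critical points, all non-degenerate.*

We take $\Delta:=f(\Sigma)$, and $\mathbb V:=\mathbb H^{N-1}(H_\eta/C_\eta)$ is the middle-dimensional cohomology of the smooth fibers. Write $L:=\mathcal O_{\mathbb P}(H)\simeq\mathcal O_E(d)\otimes\pi^*M$, with $M$ a line bundle on $C$, and put
$$\xi:=c_1(\mathcal O_E(1)),\quad e:=c_1(E),\quad m:=c_1(M),\quad \kappa:=m-\frac d{N+1}\,e .$$
Since $\pi_*\xi^N=[C]$ and $\pi_*\xi^{N+1}=-e$, the intersection-theoretic height of $H$ is
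$$\operatorname{ht}_{int}(H/C):=\int_{\mathbb P}\xi^N\cap[H]+\frac{dN}{N+1}\deg E=\deg\kappa .$$

Let $\varepsilon:=1$ if $N$ is odd and $\varepsilon:=0$ if $N$ is even. Mordant's constants are
$$F_{stab}(d,N):=\frac{N+1}{24d^2}\Big[(d-1)^N\big(d^2N+(2-3\varepsilon)d^2-2dN-2\big)-2(-1)^N(d^2-1)\Big],$$
$$F_\pm(d,N):=F_{stab}(d,N)\pm\varepsilon\,\frac{(N+1)(N-1)(d-1)^N}4 .$$

**Theorem 1.1** (Mordant [Mo22, Theorem 1.4.2]). *Under hypothesis* (H), *we have*
$$|\Sigma|=(N+1)(d-1)^N\operatorname{ht}_{int}(H/C),$$
*and, for each $\star\in\{+,-,stab\}$,*
$$\operatorname{ht}_{GK,\star}(\mathbb V)=F_\star(d,N)\operatorname{ht}_{int}(H/C).$$

It is also stated in [Mo22] that the constants $F_\star(d,N)$ lie in $\frac1{12}\mathbb Z$. We shall see that they are integers.

### 1.3. The individual Hodge bundles

Let $B:=\{1,\dots,d-1\}^N$, and for $b\in B$ let $s_b:=(b_1+\dots+b_N)/d$. For $0\le p\le N-1$, define
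$$a_p:=(N+1)\sum_{b\in B}\big[\varphi(s_b-p)-\varphi(N/2-p)\big],\qquad 
\delta_p:=\begin{cases}1&\text{if }2p=N-1,\\0&\text{otherwise.}\end{cases}$$
The involution $(b_i)\mapsto(d-b_i)$ of $B$ changes $s_b$ into $N-s_b$. Together with $\varphi(u)+\varphi(1-u)=1$, this gives
$$a_{N-1-p}=-a_p.\tag{1.1}$$

**Theorem 1.2.** *Under hypothesis* (H), *the equality*
$$f_*[\Sigma]=(d-1)^N\big((N+1)m-de\big)\tag{1.2}$$
*holds in $\mathrm{CH}^1(C)$. Moreover, for $0\le p\le N-1$,*
$$c_1(\mathcal E^p_\pm)=a_p\,\kappa\pm\frac{\delta_p}2f_*[\Sigma],\tag{1.3}$$
$$\deg\mathcal E'^p=a_p\deg\sigma\,\deg\kappa.\tag{1.4}$$

Sections 2 and 3 prove Theorem 1.2. In Section 4 we sum over $p$ and obtain Theorem 1.1, together with its refinement in $\mathrm{CH}^1(C)_{\mathbb Q}$ from [Mo22, Section 6.2].

## 2. Non-degenerate critical points and Steenbrink's theory

We abbreviate $\Omega^r:=\Omega^r_{\mathbb P/C}$. The exterior powers of the Euler sequence are the exact sequences
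$$0\longrightarrow\Omega^r\longrightarrow\pi^*\Lambda^rE^\vee\otimes\mathcal O_E(-r)\longrightarrow\Omega^{r-1}\longrightarrow0\qquad(1\le r\le N+1).\tag{2.1}$$

### 2.1. The local model and the number of critical points

At a point of $\Sigma$, the smooth hypersurface $H$ is tangent to the fiber of $\pi$. It is therefore locally a graph $t=u(z_1,\dots,z_N)$, where $t$ is a coordinate on $C$ and $u$ has a non-degenerate critical point. By the holomorphic Morse lemma, we may choose the coordinates on $\mathbb P$ so that
$$\pi(t,z)=t,\qquad H=\{t=z_1^2+\dots+z_N^2\}.\tag{2.2}$$
This model depends only on $N$.

The conormal map $L^{-1}_{|H}\to\Omega^1_{|H}$, whose cokernel is $\Omega^1_{H/C}$, defines a section $\theta$ of $(\Omega^1\otimes L)_{|H}$. It vanishes exactly on $\Sigma$. In the model (2.2) it equals $-2\sum z_i\,dz_i$, so its zeros are simple. Using (2.1) with $r=1$, tensored by $L$, we get in $\mathrm{CH}_0(\mathbb P)$
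$$[\Sigma]=c_1(L)\,c_N(\Omega^1\otimes L)=c_{N+1}\big(\pi^*E^\vee\otimes\mathcal O_E(-1)\otimes L\big)=\zeta^{N+1}-\zeta^N\pi^*e,$$
where $\zeta:=(d-1)\xi+\pi^*m$. The image of this class under $\pi_*$ is
$$-(d-1)^{N+1}e+(N+1)(d-1)^Nm-(d-1)^Ne.$$
This proves (1.2). In particular, $f_*[\Sigma]=(N+1)\,|B|\,\kappa$.

### 2.2. Steenbrink's theorem

Let $Y$ be smooth and projective of pure dimension, and let $g:Y\to C$ be flat, and smooth over $C-\Delta$. Assume that $Y_\Delta:=g^*\Delta$ is a divisor with strict normal crossings, possibly non-reduced. Set
$$\omega^p_{Y/C}:=\Lambda^p\big(\Omega^1_Y(\log Y_\Delta)/g^*\Omega^1_C(\log\Delta)\big).$$

**Theorem 2.1** (Steenbrink [St76, (2.18)], [St77, (2.11)]; see [Kz71, VII] for the residues). *The sheaf $R^ng_*\omega^\bullet_{Y/C}$, with its Gauss–Manin connection, is the lower extension of the cohomology of degree $n$ of the smooth fibers. The sheaves $R^qg_*\omega^p_{Y/C}$ are locally free.*

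The Hodge–de Rham spectral sequence degenerates over $C-\Delta$, hence over $C$ by local freeness. Thus $R^qg_*\omega^p_{Y/C}$ is the $p$-th graded piece of the lower extension of the cohomology of degree $p+q$.

### 2.3. The contribution of a critical point

For a coherent sheaf $\mathcal G$ on $\mathbb P$, and in particular for one on $H$, put
$$\lambda(\mathcal G):=\sum_q(-1)^qc_1(R^q\pi_*\mathcal G).$$
This is additive in exact sequences. If $\mathcal G$ has length $\ell$ and is supported at a point $P$, then $\lambda(\mathcal G)=\ell\,[\pi(P)]$.

Fix $0\le p\le N-1$, put $k:=N-p$, and define
$$\Theta_p:=\sum_{j=1}^k(-1)^{k-j}\,\lambda\big((\Omega^{p+j}\otimes L^j)_{|H}\big).$$

**Proposition 2.2.** *There is an integer $\gamma(N,p)$, independent of $C$, $E$, $H$ and $d$, such that*
$$c_1(\mathcal E^p_-)=\Theta_p+\gamma(N,p)\,f_*[\Sigma].$$

*Proof.* Let $\nu:Y\to H$ be the blow-up of $\Sigma$, and let $g:=f\circ\nu$. In the chart $z_1=w_1$, $z_i=w_1w_i$ $(i\geq2)$, the model (2.2) becomes
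$$t=w_1^2(1+w_2^2+\dots+w_N^2).$$
The exceptional divisor and the strict transform of $f^*\Delta$ are thus smooth and transverse, and Theorem 2.1 applies to $g$.

By the weak Lefschetz theorem and Poincaré duality, the complex cohomology of a smooth fiber in any degree other than $N-1$ is zero or is spanned by a power of $\xi$. These local systems are constant and have a single Hodge type. Hence $R^qg_*\omega^p_{Y/C}$ is zero or trivial for $q\ne k-1$, and it is $\mathcal E^p_-$ for $q=k-1$. The Leray spectral sequence gives
$$(-1)^{k-1}c_1(\mathcal E^p_-)=\sum_i(-1)^i\lambda(R^i\nu_*\omega^p_{Y/C}).$$

Pull-back of forms defines a map $\rho:\Omega^p_{H/C}\to\nu_*\omega^p_{Y/C}$. It is an isomorphism outside $\Sigma$, because $f$ is smooth there. Next, $\Omega^p_{H/C}$ is the quotient of $\Omega^p_{|H}$ by the multiples of $\theta$, so exterior multiplication by $\theta$ defines a complex
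$$0\to\Omega^p_{H/C}\to(\Omega^{p+1}\otimes L)_{|H}\to\dots\to(\Omega^N\otimes L^k)_{|H}\to0.\tag{2.3}$$
It is exact outside $\Sigma$, because the Koszul complex of a nowhere vanishing section is exact.

By additivity of $\lambda$, the difference $c_1(\mathcal E^p_-)-\Theta_p$ is therefore a signed sum of the values of $\lambda$ on the following sheaves, with signs depending only on $N$ and $p$:

- the sheaves $R^i\nu_*\omega^p_{Y/C}$ for $i>0$;
- the kernel and the cokernel of $\rho$;
- the cohomology sheaves of (2.3).

All of these are coherent and supported on $\Sigma$. Their lengths can be computed analytically, since analytification is exact and commutes with blow-ups and with proper higher direct images. Their analytic stalks at a point $P\in\Sigma$ are constructed from the germ of $H\subset\mathbb P\to C$ at $P$ alone, and this germ is always (2.2). So each of these sheaves has the same length at every critical point of every pencil with the given $N$. The signed sum of these lengths is the required integer. ∎

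The argument is local on $H$, so it is unaffected by the presence of several critical points in one fiber.

## 3. The first Chern classes of the Hodge bundles

### 3.1. Computation of $\Theta_p$

**Proposition 3.1.** *We have $\Theta_p=T_p\,\kappa$, where*
$$T_p=(N+1)\sum_{b\in B}\varphi(s_b-p).$$
*Moreover $T_p$ is an integer.*

*Proof.* We have $\lambda\big((\Omega^r\otimes L^j)_{|H}\big)=\lambda(\Omega^r\otimes L^j)-\lambda(\Omega^r\otimes L^{j-1})$. Collecting equal powers of $L$ and using $\Omega^{N+1}=0$, we find
$$\Theta_p=(-1)^k\lambda(\Omega^{p+1})+\sum_{j=1}^k(-1)^{k-j}\big[\lambda(\Omega^{p+j}\otimes L^j)+\lambda(\Omega^{p+j+1}\otimes L^j)\big].$$
The first term vanishes, since the sheaves $R^q\pi_*\Omega^{p+1}$ are zero or trivial.

Put $r:=p+j+1\le N+1$. By (2.1), the $j$-th bracket is the value of $\lambda$ on $\pi^*(\Lambda^rE^\vee\otimes M^j)\otimes\mathcal O_E(jd-r)$. As $jd-r\ge-N$, this sheaf has no higher direct images. Its direct image is
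$$W_j:=\Lambda^rE^\vee\otimes S^{jd-r}E^\vee\otimes M^j .$$
This bundle is homogeneous of degree $jd$ in $E^\vee$, so the splitting principle gives
$$c_1(W_j)=\operatorname{rk}W_j\cdot\Big(jm-\frac{jd}{N+1}\,e\Big)=j\operatorname{rk}W_j\cdot\kappa .$$
Thus $\Theta_p=T_p\,\kappa$ with the integer $T_p:=\sum_{j=1}^k(-1)^{k-j}j\operatorname{rk}W_j$.

To evaluate $T_p$, consider the power series
$$G:=\frac{z-yz^d}{1-z}=\sum_{c=1}^{d-1}z^c+(1-y)\sum_{c\ge d}z^c .$$
The binomial formula gives
$$G^{N+1}=\sum_{i=0}^{N+1}(-y)^i\binom{N+1}{i}\frac{z^{N+1-i+id}}{(1-z)^{N+1}} .$$
The coefficient of $y^iz^{kd}$ in this series is $(-1)^i\operatorname{rk}W_{k-i}$ for $i<k$, and it is zero for $i\ge k$. The derivation $D:=\frac zd\,\partial_z-y\,\partial_y$ multiplies $y^iz^{kd}$ by $k-i$. Hence $T_p$ is the coefficient of $z^{kd}$ in
$$D(G^{N+1})_{|y=1}=(N+1)\,(G^N\,DG)_{|y=1}=(N+1)\Big(\sum_{b\in B}z^{ds_b}\Big)\Big(\sum_{c\ge1}\varphi(c/d)\,z^c\Big).$$
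This coefficient is $(N+1)\sum_b\varphi(k-s_b)$. The symmetry $s_b\mapsto N-s_b$ turns it into the stated sum. ∎

### 3.2. A pencil of quadrics

**Proposition 3.2.** *We have $\gamma(N,p)=-\varphi(N/2-p)-\delta_p/2$.*

*Proof.* Take $C=\mathbb P^1$ with coordinate $t$, take $E$ trivial, and let $H$ be the linear pencil
$$\sum_{i=0}^N(t-i)\,x_i^2=0 .$$
Its singular fibers lie over $t=0,1,\dots,N$. The fiber over $t=i$ is singular only at the $i$-th coordinate point. Near that point, in the chart $x_i=1$, the equation of $H$ reads
$$t-i=\frac{\sum_{j\ne i}(j-i)\,x_j^2}{1+\sum_{j\ne i}x_j^2}.$$
So (H) holds, with $|\Sigma|=N+1$ and $\deg\kappa=1$. The set $B$ has a single element, for which $s_b=N/2$. Propositions 2.2 and 3.1 give
$$\deg\mathcal E^p_-=(N+1)\big(\varphi(N/2-p)+\gamma(N,p)\big).\tag{3.1}$$

We now compute the left-hand side directly. If $N$ is even, a smooth quadric in $\mathbb P^N$ has no cohomology in degree $N-1$, so every $\mathcal E^p_-$ is zero.

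If $N$ is odd, this cohomology has rank two and is spanned by classes of linear subspaces. Hence $\mathcal E^p_-=\overline{\mathcal V}_-$ for $2p=N-1$, and $\mathcal E^p_-=0$ otherwise. The fibers have even dimension and each singular fiber has one node. By the Picard–Lefschetz formula [Vo03, Chapter 3], each of the $N+1$ local monodromies is a reflection, so each residue of $\overline{\mathcal V}_-$ has eigenvalues $0$ and $1/2$. The residue theorem, applied to the connection on $\det\overline{\mathcal V}_-$, yields
$$\deg\overline{\mathcal V}_-=-\sum_{x\in\Delta}\operatorname{tr}\operatorname{Res}_x\nabla=-\frac{N+1}2 .$$

In both cases $\deg\mathcal E^p_-=-(N+1)\delta_p/2$. Comparison with (3.1) gives the result. ∎

### 3.3. Poincaré duality and the end of the proof of Theorem 1.2

We return to an arbitrary pencil satisfying (H).

*The lower extension.* Propositions 2.2, 3.1 and 3.2, together with $f_*[\Sigma]=(N+1)|B|\kappa$, give
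$$c_1(\mathcal E^p_-)=T_p\,\kappa-\Big(\varphi(N/2-p)+\frac{\delta_p}2\Big)f_*[\Sigma]=a_p\,\kappa-\frac{\delta_p}2f_*[\Sigma].$$

*The upper extension.* The cup product is a flat perfect pairing on $\mathcal V$, for which $(\mathcal F^p)^\perp=\mathcal F^{N-p}$. Dualizing a logarithmic connection changes the signs of the eigenvalues of its residues. The pairing therefore identifies $\overline{\mathcal V}_+$ with the dual of $\overline{\mathcal V}_-$. A subbundle is determined by its restriction to $C-\Delta$, so the orthogonality relations extend to $C$, and
$$\mathcal E^p_+\simeq(\mathcal E^{N-1-p}_-)^\vee .$$
By (1.1) and $\delta_{N-1-p}=\delta_p$, this completes the proof of (1.3).

*The stable extension.* The same duality on $C'$ gives $\mathcal E'^p\simeq(\mathcal E'^{N-1-p})^\vee$. If $2p=N-1$, it follows that $\deg\mathcal E'^p=0$. Since $a_p=0$ by (1.1), equality (1.4) holds for this $p$.

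Suppose now that $2p\ne N-1$. Near a point of $\Delta$, the lower extension has a frame $t^Av_1,t^Av_2,\dots$, where $(v_i)$ is a multivalued flat frame and $A$ has eigenvalues in $[0,1)$. Its sections are therefore those whose coordinates in $(v_i)$ grow, on sectors, at most like a power of $\log(1/|t|)$. This condition is preserved by pull-back, so $\sigma^*\overline{\mathcal V}_-\subset\overline{\mathcal V}'$. By duality, $\overline{\mathcal V}'\subset\sigma^*\overline{\mathcal V}_+$.

These inclusions respect the Hodge filtrations. They induce maps $\sigma^*\mathcal E^p_-\to\mathcal E'^p\to\sigma^*\mathcal E^p_+$ that are generically isomorphisms, whence
$$\deg\sigma\,\deg\mathcal E^p_-\le\deg\mathcal E'^p\le\deg\sigma\,\deg\mathcal E^p_+ .$$
As $\delta_p=0$, both outer terms equal $a_p\deg\sigma\deg\kappa$ by (1.3). This proves (1.4), and Theorem 1.2. ∎

## 4. The Griffiths heights of the middle-dimensional cohomology

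It remains to evaluate one finite sum.

**Lemma 4.1.** *We have $\sum_{p=0}^{N-1}p\,a_p=F_{stab}(d,N)$.*

*Proof.* Both sides vanish for $d=1$, so let $d\ge2$. Put $\beta(u):=\{u\}(1-\{u\})$. For $0\le u<N$ with integer part $n$,
$$\sum_{p=0}^{N-1}p\,\varphi(u-p)=\frac{n(n-1)}2+n\{u\}=\frac{u^2-u+\beta(u)}2 .$$
The mean of the $s_b$ is $N/2$, and $\beta(N/2)=\varepsilon/4$. Therefore
$$\sum_pp\,a_p=\frac{N+1}2\Big[\sum_{b\in B}(s_b-N/2)^2+\sum_{b\in B}\beta(s_b)-\frac\varepsilon4(d-1)^N\Big].\tag{4.1}$$

The uniform distribution on $\{1,\dots,d-1\}$ has variance $d(d-2)/12$. Variances of independent variables add, so
$$\sum_{b\in B}(s_b-N/2)^2=(d-1)^N\,\frac{N(d-2)}{12d}.\tag{4.2}$$

Let $\Phi:=1+z+\dots+z^{d-1}$. Modulo $z^d-1$ we have $\Phi^2\equiv d\,\Phi$, and hence
$$\sum_{b\in B}z^{ds_b}=(\Phi-1)^N\equiv(-1)^N+\frac{(d-1)^N-(-1)^N}d\,\Phi .$$
So $\{s_b\}$ takes each of the values $1/d,\dots,(d-1)/d$ exactly $\big((d-1)^N-(-1)^N\big)/d$ times. Since $\sum_{c=1}^{d-1}\beta(c/d)=(d^2-1)/(6d)$, we obtain
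$$\sum_{b\in B}\beta(s_b)=\big((d-1)^N-(-1)^N\big)\,\frac{d^2-1}{6d^2}.\tag{4.3}$$

Substituting (4.2) and (4.3) in (4.1) gives
$$\frac{N+1}{24d^2}\Big[(d-1)^N\big(Nd(d-2)+2(d^2-1)-3\varepsilon d^2\big)-2(-1)^N(d^2-1)\Big],$$
which is $F_{stab}(d,N)$. ∎

*Proof of Theorem 1.1.* The formula for $|\Sigma|$ follows from (1.2) by taking degrees. The formula for the stable height follows from (1.4) and Lemma 4.1. Since $\sum_pp\,\delta_p=\varepsilon(N-1)/2$, equalities (1.2) and (1.3) give
$$\sum_pp\,c_1(\mathcal E^p_\pm)=F_{stab}(d,N)\,\kappa\pm\varepsilon\,\frac{N-1}4\,f_*[\Sigma]=F_\pm(d,N)\,\kappa$$
in $\mathrm{CH}^1(C)_{\mathbb Q}$. Taking degrees gives the upper and lower heights. ∎

**Remark 4.2.** The number $a_p=T_p-(N+1)(d-1)^N\varphi(N/2-p)$ is an integer. Indeed, $\varphi(N/2-p)$ is $0$, $1$ or $1/2$, and the last value occurs only when $N+1$ is even. Also $4$ divides $(N+1)(N-1)$ when $N$ is odd. Hence the three constants $F_\star(d,N)$ are integers.

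**Remark 4.3.** For a Lefschetz pencil of quintic threefolds we have $N=4$, $d=5$ and $\deg\kappa=1$. Then $T_3=1$ and $T_2=2\cdot126-5\cdot5=227$. The Hodge bundles $\mathcal E^3_\pm,\mathcal E^2_\pm,\mathcal E^1_\pm,\mathcal E^0_\pm$ have degrees $1,\ 227,\ -227,\ -1$, and the three Griffiths heights equal $230=F_{stab}(5,4)$.

## References

[De70] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.

[EF26] D. Eriksson and G. Freixas i Montplet, *Spectrum of singularities, analytic torsion and Calabi–Yau degenerations*, arXiv:2609.12849.

[EFM21] D. Eriksson, G. Freixas i Montplet and C. Mourougane, *BCOV invariants of Calabi–Yau manifolds and degenerations of Hodge structures*, Duke Math. J. 170 (2021).

[Gr69] P. A. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969).

[Gr70] P. A. Griffiths, *Periods of integrals on algebraic manifolds III*, Publ. Math. IHÉS 38 (1970).

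[Hi95] F. Hirzebruch, *Topological methods in algebraic geometry*, Classics in Mathematics, Springer, 1995.

[Ka14] K. Kato, *Heights of motives*, Proc. Japan Acad. Ser. A Math. Sci. 90 (2014).

[Kz71] N. M. Katz, *The regularity theorem in algebraic geometry*, Actes du Congrès International des Mathématiciens (Nice, 1970), Tome 1, Gauthier-Villars, 1971.

[Mo22] T. Mordant, *Griffiths heights and pencils of hypersurfaces*, arXiv:2212.11019.

[Mo25] T. Mordant, *Pencils of projective hypersurfaces, Griffiths heights and geometric invariant theory. II. Hypersurfaces with semihomogeneous singularities*, arXiv:2506.22126.

[Pa26] S. G. Park, *Indeterminacy of period map and Griffiths heights for hypersurfaces*, arXiv:2610.34429.

[Pe84] C. A. M. Peters, *A criterion for flatness of Hodge bundles over curves and geometric applications*, Math. Ann. 268 (1984).

[Sc73] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

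[St76] J. Steenbrink, *Limits of Hodge structures*, Invent. Math. 31 (1976).

[St77] J. Steenbrink, *Mixed Hodge structure on the vanishing cohomology*, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

[Vo03] C. Voisin, *Hodge theory and complex algebraic geometry II*, Cambridge University Press, 2003.
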